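\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{bm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cl}{Claim}
\newtheorem{Lemma}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\exc}{exc}

\title{Separating the $F$-partition inequalities of the $k$-edge-connected spanning subgraph polytope in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This paper settles the complexity of the separation problem for the $F$-partition inequalities, which Mahjoub \cite{M} introduced in 1994 for the $2$-edge-connected spanning subgraph polytope. Polynomial algorithms were known when the edge set $F$ is given in advance and when the inner classes of the partition are singletons. We show that, for every $k$ and every point of the cut relaxation of the $k$-edge-connected spanning subgraph problem, a most violated $F$-partition inequality can be found in polynomial time. The same holds for the partition inequalities with right hand side $\lceil kp/2\rceil$ and, for fixed $k$, for the vertex-connectivity versions of both classes. The Steiner version, on the other hand, is NP-hard. The main step is to compute a short list of spanning trees such that, for every violated inequality, its inner classes are subtrees of one tree of the list. On a fixed tree, the problem becomes the minimization of a submodular function under a parity constraint.
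\end{abstract}

\section{Introduction}

Two classic separation algorithms deal with exponentially large families of inequalities on graphs. The algorithm of Padberg and Rao \cite{PR} separates the blossom inequalities. It searches for one vertex set that satisfies a parity condition. The algorithm of Cunningham \cite{C} separates the inequalities of the dominant of the spanning tree polytope. It searches for a partition with any number of classes, and no parity condition is involved. Ba\"iou, Barahona and Mahjoub \cite{BBM} extended the second result to all right hand sides that are affine in the number of classes.

The design of survivable networks leads to inequalities that have both features. Let $V_0,V_1,\dots,V_p$ be a partition of the vertex set of a graph, and let $\delta(V_0,\dots,V_p)$ be the set of edges between different classes. We refer to $V_1,\dots,V_p$ as the inner classes. For every set $F$ of edges leaving $V_0$, the incidence vector $x$ of a $k$-edge-connected spanning subgraph satisfies the \emph{$F$-partition inequality}
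\[
x(\delta(V_0,\dots,V_p)\setminus F)\ \ge\ \left\lceil \frac{kp-|F|}{2}\right\rceil .
\]
These inequalities are due to Mahjoub \cite{M} for $k=2$; see \cite{BDMDM} for general $k$. For $k=2$ they contain the odd-wheel inequalities of \cite{M}, and with the bounds and the cut inequalities they describe the polytope of a Halin graph \cite{BM}.

Two special cases of their separation problem were known to be polynomial for $k=2$. If the inner classes are singletons, then the inequalities are of blossom type and the algorithm of Padberg and Rao applies. If $F$ is fixed, then the algorithm of \cite{BBM} applies. The general problem is recorded as open in the survey of Kerivin and Mahjoub \cite{KM}, and the branch-and-cut algorithms of \cite{BDMDM} and \cite{MDMT} treat it by heuristics. The $F$-partition inequalities are $\{0,\frac12\}$-Chv\'atal--Gomory cuts, but separating such cuts is NP-hard in general \cite{CF}, and the method of Caprara, Fischetti and Letchford \cite{CFL} concerns only cuts that are violated by exactly $\frac12$.

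We solve the problem with no restriction on the graph, the partition, the set $F$ or the amount of violation. For a graph with $n$ vertices and $m$ edges, a most violated $F$-partition inequality is found by $n$ arborescence packings and $O(n^2m)$ minimum cut computations when $k$ is even, see Theorem \ref{even}. For arbitrary $k$ we use $O(n^3m)$ minimum cut computations, see Theorem \ref{main}. The same method separates the partition inequalities of Gr\"otschel, Monma and Stoer \cite{GMS95}, whose right hand side $\lceil kp/2\rceil$ is not affine in the number $p$ of classes when $k$ is odd, see Theorem \ref{part}. We know of no earlier exact polynomial algorithm for this class either. Both results extend to $k$-vertex-connected subgraphs for fixed $k$, see Theorem \ref{node}. They do not extend to Steiner subgraphs unless P${}={}$NP, see Theorem \ref{steiner} for the $F$-partition inequalities.

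Our starting point is the uncrossing of two partitions, see Frank \cite{Frank} and Hoppenot and Szigeti \cite{HS}. This operation preserves the total number of classes and does not increase the total weight of their cuts. So the weight behaves like a submodular function and the number of classes like a modular one. On a distributive lattice, a submodular function can be minimized under a parity constraint on a modular function, by results of Gr\"otschel, Lov\'asz and Schrijver \cite{GLS} and of Goemans and Ramakrishnan \cite{GR}. Partitions, however, do not form a distributive lattice, and the outcome of their uncrossing is not even unique.

The difficulty disappears if all the classes are subtrees of a given tree, see Lemma \ref{lattice}. The new ingredient is that a suitable tree can be found without knowing the partition. In a fractional packing of arborescences rooted in $V_0$, some arborescence enters each inner class of a violated inequality exactly once, however many classes there are, see Theorem \ref{trees}. The use of tree packings to locate cuts goes back to Karger \cite{K}, and Thorup \cite{T} applied it to partitions with a bounded number of classes.

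Section \ref{defs} fixes the notation. Section \ref{tools} develops the tools on subpartitions, and Section \ref{sep} applies them to the separation problems.

\section{Definitions}\label{defs}

For a function $x$ on a finite set and a subset $F$ of that set, $\bm{x(F)}$ stands for $\sum_{e\in F}x(e)$. The symmetric difference of two sets is written $\bm{F\triangle F'}$. A non-empty family $\cD$ of subsets of a finite set $N$ is a \emph{ring family} if it is closed under intersection and union. A function $\varphi$ on $\cD$ is \emph{submodular} if $\varphi(S)+\varphi(S')\ge\varphi(S\cap S')+\varphi(S\cup S')$ for all $S,S'\in\cD$. The minimizers of such a function form a ring family, so one of them is contained in all the others. We call it the \emph{smallest minimizer}. For $A,B\subseteq N$, we put $\bm{\cD[A,B]}=\{S\in\cD: A\subseteq S\subseteq N\setminus B\}$. This family is either empty or a ring family.

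Throughout, $\bm{G}=(V,E)$ is a connected graph with $\bm{n}\ge2$ vertices and $\bm{m}$ edges, and $\bm{k}$ is a positive integer. Parallel edges are allowed and loops are not. For $X\subseteq V$, $\bm{\delta(X)}$ is the set of edges with exactly one end in $X$. The \emph{cut relaxation} $\bm{P_k(G)}$ is the set of vectors $x\in[0,1]^E$ that satisfy
\begin{equation}\label{cut}
x(\delta(X))\ \ge\ k\qquad\text{for every }\emptyset\ne X\subsetneq V.
\end{equation}
All vectors given to an algorithm are rational.

A \emph{subpartition} of a set is a possibly empty collection $\cP$ of pairwise disjoint non-empty subsets of it. For a subpartition $\cP$ of $V$, we write $\bm{H(\cP)}$ for the union of its members and $\bm{\delta(\cP)}$ for $\bigcup_{X\in\cP}\delta(X)$. We call $\cP$ a \emph{partition} of $H(\cP)$, and we say that $\cP$ is \emph{proper} if $\emptyset\ne H(\cP)\ne V$. Given non-negative vectors $x$ and $c$ on $E$, we define
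\[
\bm{\exc(\cP)}=\sum_{X\in\cP}\bigl(x(\delta(X))-k\bigr)
\qquad\text{and}\qquad
\bm{\varphi_c(\cP)}=\exc(\cP)+c\bigl(\delta(H(\cP))\bigr).
\]
The first quantity is the \emph{excess} of $\cP$. If $x$ satisfies \eqref{cut} and $V\notin\cP$, then each of its terms is non-negative.

A spanning tree $T$ of $G$ \emph{fits} a subpartition $\cP$ if every member of $\cP$ induces a connected subgraph of $T$. In a digraph, an \emph{$r$-arborescence} is an oriented spanning tree in which every vertex is reachable from the vertex $r$.

By a \emph{pair} $(\cP,F)$ we mean a proper subpartition $\cP$ of $V$ together with a set $F\subseteq\delta(H(\cP))$. The pair is \emph{odd} if $k|\cP|-|F|$ is odd. Its \emph{$F$-partition inequality} is
\begin{equation}\label{Fpart}
x(\delta(\cP)\setminus F)\ \ge\ \left\lceil\frac{k|\cP|-|F|}{2}\right\rceil .
\end{equation}
This is the inequality of the introduction, with $\cP=\{V_1,\dots,V_p\}$ and $V_0=V\setminus H(\cP)$. The \emph{partition inequality} of a partition $\cP$ of $V$ with $|\cP|\ge2$ is
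\begin{equation}\label{Part}
x(\delta(\cP))\ \ge\ \left\lceil\frac{k|\cP|}{2}\right\rceil .
\end{equation}
The \emph{violation} of an inequality at $x$ is its right hand side minus its left hand side. To \emph{separate} a class of inequalities at $x$ means here to find a member of maximum violation or to decide that no member has positive violation. As usual, we separate only at points of the cut relaxation, since a violated bound or a violated inequality \eqref{cut} can be found directly.

\section{Results on subpartitions}\label{tools}

This section contains three tools. The first one gives two settings in which $\varphi_c$ is submodular, the second one finds trees that fit all subpartitions of small excess, and the third one handles parity. We fix non-negative vectors $x$ and $c$ on $E$.

\subsection{Submodularity on subpartitions}

When only the union of a subpartition matters, we may use the function
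\[
\bm{\hat\varphi_c(H)}=\min\{\varphi_c(\cP):\cP\text{ is a partition of }H\},\qquad H\subseteq V.
\]
The next lemma is an instance of Lov\'asz' theorem on the Dilworth truncation. We recall its uncrossing proof.

\begin{Lemma}[Lov\'asz \cite{L}]\label{dilworth}
The function $\hat\varphi_c$ is submodular on the subsets of $V$.
\end{Lemma}

\begin{proof}
Let $H,H'\subseteq V$, and let $\cP$ and $\cP'$ be partitions of $H$ and $H'$ of minimum excess. Consider their members as one family, with multiplicities. As long as two members intersect and neither contains the other, replace them by their intersection and their union. A step preserves the number of members and the number of times each vertex is covered, and it does not increase $\sum_X x(\delta(X))$. It increases $\sum_X|X|^2$, so the process stops.

The final family is laminar. It covers each vertex of $H\cap H'$ twice and each vertex of $H\triangle H'$ once. Hence one copy of each maximal member gives a partition $\cQ$ of $H\cup H'$, and the remaining members give a partition $\cQ'$ of $H\cap H'$. We have $\exc(\cQ)+\exc(\cQ')\le\exc(\cP)+\exc(\cP')$. Adding the submodular inequality for $c(\delta(\cdot))$ completes the proof.
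\end{proof}

Lemma \ref{dilworth} loses track of the number of members, which we need when $k$ is odd. A tree allows us to keep it. Let $T$ be a spanning tree of $G$ and $r\in V$. Let $\bm{N}$ be the set of all vertices and all edges of the forest $T-r$. Let $\bm{\cD_{r,T}}$ be the family of the subsets of $N$ that contain both ends of each of their edges. It is a ring family. If $\cP$ is a subpartition of $V-r$ and $T$ fits $\cP$, then the \emph{code} of $\cP$ consists of the vertices of $H(\cP)$ and the edges of $T$ that lie inside a member of $\cP$.

\begin{Lemma}\label{lattice}
Let $T$ be a spanning tree of $G$ and $r\in V$.

\noindent (a) Taking the code is a bijection from the subpartitions of $V-r$ that $T$ fits onto $\cD_{r,T}$. If $S$ is the code of $\cP$, then $|\cP|\equiv|S|\pmod 2$.

\noindent (b) As a function of the code, $\varphi_c$ is submodular on $\cD_{r,T}$.

\noindent (c) For $A,B\subseteq N$, one minimum cut computation in a digraph with $O(m)$ vertices and $O(nm)$ arcs either finds the smallest minimizer of $\varphi_c$ on $\cD_{r,T}[A,B]$ or shows that this family is empty.
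\end{Lemma}

\begin{proof}
(a) A set $S\in\cD_{r,T}$ is a subforest of $T-r$, with vertex set $H=S\cap V$ and edge set $L=S\setminus V$. Since $T$ has no cycle, every component of this subforest is an induced subgraph of $T$. So $S$ is the code of exactly one subpartition $\cP$, formed by the vertex sets of the components. Moreover, $|\cP|=|H|-|L|\equiv|S|\pmod2$.

\medskip
(b) Let $E'$ be the set of edges of $G$ whose ends are joined by a path in $T-r$. For $e\in E'$, let $T_e$ be the edge set of this path. An edge $e$ of $G$ lies inside a member of $\cP$ if and only if $e\in E'$ and $T_e\subseteq S$. With $|\cP|=|H|-|L|$, this gives
\begin{equation}\label{formula}
\varphi_c(\cP)=\sum_{v\in H}\bigl(x(\delta(\{v\}))-k\bigr)+k|L|-2\sum_{e\in E':\,T_e\subseteq S}x(e)+c(\delta(H)).
\end{equation}
The first two terms are modular in $S$ and the last one is submodular. For each $e\in E'$, the indicator function of $T_e\subseteq S$ is supermodular, so the third term, with its sign, is submodular as well.

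\medskip
(c) We use the closure construction of Picard \cite{P}. The digraph has a source $s$, the sink $r$, a vertex for each element of $N$, and a new vertex $w_e$ for each $e\in E'$. Its arcs are the following.
\begin{itemize}
\item For each $v\in V-r$, an arc $vr$ of capacity $x(\delta(\{v\}))$ and an arc $sv$ of capacity $k$.
\item For each edge $f$ of $T-r$, an arc from $f$ to $r$ of capacity $k$, and arcs of infinite capacity from $f$ to its two ends.
\item For each $e\in E'$, an arc $sw_e$ of capacity $2x(e)$, and arcs of infinite capacity from $w_e$ to the elements of $T_e$.
\item For each edge $e=uv$ of $G$, arcs $uv$ and $vu$ of capacity $c(e)$.
\item Arcs of infinite capacity from $s$ to the elements of $A$ and from the elements of $B$ to $r$.
\end{itemize}
Let $W$ be a vertex set that contains $s$ but not $r$, and let $S=W\cap N$. The total capacity of the arcs leaving $W$ is finite if and only if $S\in\cD_{r,T}[A,B]$ and $T_e\subseteq S$ whenever $w_e\in W$. For a given $S\in\cD_{r,T}[A,B]$, this capacity is least when $W$ contains every $w_e$ with $T_e\subseteq S$. By \eqref{formula}, it then equals $\varphi_c(S)+k(n-1)+2x(E')$. Hence the minimizers of $\varphi_c$ on $\cD_{r,T}[A,B]$ are exactly the intersections of $N$ with the source sides of the finite minimum cuts. The smallest source side gives the smallest minimizer.
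\end{proof}

If $\cD_{r,T}[A,B]$ is not empty, then $\bm{\cQ_c(r,T,A,B)}$ denotes the subpartition whose code is the smallest minimizer in Lemma \ref{lattice}(c).

\subsection{Trees that fit the subpartitions of small excess}

We need the capacitated form of Edmonds' theorem on packing arborescences, together with the algorithm of Gabow and Manu.

\begin{thm}[Edmonds \cite{E}, Gabow, Manu \cite{GM}]\label{pack}
Let $D$ be a digraph with non-negative arc capacities and $r$ a vertex of $D$. Suppose that every non-empty vertex set not containing $r$ is entered by arcs of total capacity at least $k$. Then one can find in polynomial time $r$-arborescences $A_1,\dots,A_q$ and positive numbers $\lambda_1,\dots,\lambda_q$ of sum $k$ such that $q$ is at most the number of arcs of $D$ and, for every arc $a$, $\sum_{j:\,a\in A_j}\lambda_j$ is at most the capacity of $a$.
\end{thm}

The following consequence is the main tool of the paper. It puts no bound on the number of members of the subpartition.

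\begin{thm}\label{trees}
Suppose that $x$ satisfies \eqref{cut}, and let $r\in V$. One can find in polynomial time a list $\bm{\cT_r}$ of at most $2m$ spanning trees of $G$ with the following property: for every subpartition $\cP$ of $V-r$ with $\exc(\cP)<k$, some tree of $\cT_r$ fits $\cP$.
\end{thm}

\begin{proof}
Replace each edge $e$ by two opposite arcs, both of capacity $x(e)$. The arcs entering a set $X$ then have total capacity $x(\delta(X))$. By \eqref{cut}, Theorem \ref{pack} applies and gives $A_1,\dots,A_q$ and $\lambda_1,\dots,\lambda_q$ with $q\le2m$. Let $\cT_r$ consist of the underlying trees $T_1,\dots,T_q$ of these arborescences.

Let $\cP$ be a subpartition of $V-r$ with $\exc(\cP)<k$. Let $\varrho_j(X)$ be the number of arcs of $A_j$ that enter $X$. For $X\in\cP$, we have $\sum_j\lambda_j\varrho_j(X)\le x(\delta(X))$, and $\varrho_j(X)\ge1$ because $r\notin X$. Therefore
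\begin{equation}\label{average}
\sum_{j=1}^q\frac{\lambda_j}{k}\sum_{X\in\cP}\bigl(\varrho_j(X)-1\bigr)\ \le\ \frac{\exc(\cP)}{k}\ <\ 1 .
\end{equation}
The left hand side is a convex combination of non-negative integers, so one of these integers is zero. Thus there is an index $j$ such that $\varrho_j(X)=1$ for every $X\in\cP$. Each component of the subgraph of $T_j$ induced by $X$ is entered by an arc of $A_j$, and the tail of this arc lies outside $X$. So there is only one component, and $T_j$ fits $\cP$.
\end{proof}

\subsection{Minimization under a parity constraint}

The last tool is a form of the theorem of Goemans and Ramakrishnan on parity-constrained minimization. We include a proof of the exact statement that we use.

\begin{thm}[Goemans, Ramakrishnan \cite{GR}]\label{parity}
Let $\varphi$ be a submodular function on a ring family $\cD$ of subsets of $N$, $U\subseteq N$, and $i\in\{0,1\}$. Call $S\in\cD$ \emph{feasible} if $|S\cap U|\equiv i\pmod2$. Let $S^*$ be inclusionwise minimal among the feasible sets of minimum value. Then there exist $A,B\subseteq N$ with $|A|,|B|\le1$ such that $S^*$ is the smallest minimizer of $\varphi$ on $\cD[A,B]$.
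\end{thm}

\begin{proof}
We first find $A\subseteq S^*$ with $|A|\le1$ such that
\begin{equation}\label{down}
\varphi(S)>\varphi(S^*)\qquad\text{for every }S\in\cD\text{ with }A\subseteq S\subsetneq S^*.
\end{equation}
If $S^*=\emptyset$, take $A=\emptyset$. Otherwise suppose that \eqref{down} fails for every singleton $A=\{a\}\subseteq S^*$. Then the smallest minimizer $Q_a$ of $\varphi$ on $\{S\in\cD:a\in S\subseteq S^*\}$ is a proper subset of $S^*$, and $\varphi(Q_a)\le\varphi(S^*)$. For every $Q\in\cD$ with $Q\subseteq S^*$, submodularity and the choice of $Q_a$ give
\[
\varphi(Q\cap Q_a)\le\varphi(Q)+\varphi(Q_a)-\varphi(Q\cup Q_a)\le\varphi(Q).
\]
By induction, every intersection of one or more of the sets $Q_a$ has value at most $\varphi(S^*)$. Being a proper subset of $S^*$, it is not feasible. Since $S^*=\bigcup_{a\in S^*}Q_a$, inclusion--exclusion writes $|S^*\cap U|$ as a signed sum of $2^{|S^*|}-1$ integers, all congruent to $i+1$ modulo $2$. The number of terms is odd, so $S^*$ is not feasible, a contradiction.

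Next we find $B\subseteq N\setminus S^*$ with $|B|\le1$ such that
\begin{equation}\label{up}
\varphi(S)\ge\varphi(S^*)\qquad\text{for every }S\in\cD[S^*,B].
\end{equation}
If $S^*=N$, take $B=\emptyset$. Otherwise suppose that, for every $b\in N\setminus S^*$, a minimizer $R_b$ of $\varphi$ on $\cD[S^*,\{b\}]$ satisfies $\varphi(R_b)<\varphi(S^*)$. For every $R\in\cD$ with $S^*\subseteq R$, we have
\[
\varphi(R\cup R_b)\le\varphi(R)+\varphi(R_b)-\varphi(R\cap R_b)\le\varphi(R).
\]
So every union of one or more of the sets $R_b$ has value less than $\varphi(S^*)$ and is not feasible. Since $S^*=\bigcap_b R_b$, the dual form of inclusion--exclusion leads to the same contradiction as before.

Finally, let $S\in\cD[A,B]$. By submodularity, \eqref{up} and \eqref{down},
\[
\varphi(S)\ \ge\ \varphi(S\cap S^*)+\varphi(S\cup S^*)-\varphi(S^*)\ \ge\ \varphi(S\cap S^*)\ \ge\ \varphi(S^*),
\]
and the last inequality is strict unless $S^*\subseteq S$.
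\end{proof}

\section{Results on separation}\label{sep}

We first eliminate the set $F$ from the problem. We then separate the $F$-partition inequalities for even $k$, which includes the original case $k=2$, and for arbitrary $k$. The last three subsections deal with the partition inequalities, vertex-connectivity and Steiner subgraphs.

\subsection{The choice of the edge set $F$}\label{chooseF}

For $x\in[0,1]^E$ and a pair $(\cP,F)$, let
\begin{equation}\label{sigma}
\bm{\sigma(\cP,F)}=\exc(\cP)+x\bigl(\delta(H(\cP))\setminus F\bigr)+\sum_{e\in F}\bigl(1-x(e)\bigr).
\end{equation}

\begin{cl}\label{slack}
Let $x\in[0,1]^E$, and let $(\cP,F)$ be a pair with $\exc(\cP)\ge0$. Then \eqref{Fpart} is violated if and only if the pair is odd and $\sigma(\cP,F)<1$. In this case the violation is $(1-\sigma(\cP,F))/2$, and $\exc(\cP)<1$.
\end{cl}

\begin{proof}
The sum $\sum_{X\in\cP}x(\delta(X))$ counts the edges of $\delta(H(\cP))$ once and the other edges of $\delta(\cP)$ twice. Hence
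\[
2x(\delta(\cP)\setminus F)=k|\cP|-|F|+\sigma(\cP,F).
\]
The claim follows, since the three terms of \eqref{sigma} are non-negative.
\end{proof}

Until the end of Subsection \ref{anyk}, we fix $x\in P_k(G)$ and put $\bm{c(e)}=\min\{x(e),1-x(e)\}$ for $e\in E$. By Claim \ref{slack}, we have to minimize $\sigma$ over the odd pairs, provided that the minimum is less than $1$.

The set $F$ is handled as Letchford, Reinelt and Theis \cite{LRT} handle it for blossom inequalities. Let $E_1=\{e\in E:x(e)>\frac12\}$, and let $\bm{O}$ be the set of vertices of odd degree in $(V,E_1)$. For a proper subpartition $\cP$, let $\bm{F_{\cP}}=\delta(H(\cP))\cap E_1$. Summing the degrees in $(V,E_1)$ over $H(\cP)$, we get
\begin{equation}\label{O}
|F_{\cP}|\equiv|H(\cP)\cap O|\pmod2 .
\end{equation}
An edge $e\in\delta(H(\cP))$ contributes $1-x(e)$ to the last two terms of \eqref{sigma} if $e\in F$, and $x(e)$ otherwise. Hence
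\begin{equation}\label{flip}
\sigma(\cP,F)=\varphi_c(\cP)+\sum_{e\in F\triangle F_{\cP}}|1-2x(e)| .
\end{equation}
Let $\bm{\sigma(\cP)}$ be the minimum of $\sigma(\cP,F)$ over the sets $F$ for which $(\cP,F)$ is an odd pair. By \eqref{flip}, an optimal $F$ is easy to find. It is $F_{\cP}$ if the pair $(\cP,F_{\cP})$ is odd. Otherwise it is $F_{\cP}\triangle\{e\}$, where $e\in\delta(H(\cP))$ minimizes $|1-2x(e)|$.

The pairs with $F\ne F_{\cP}$ can be dealt with by a minimization that ignores parity.

\begin{Lemma}\label{flipped}
Let $(\cP,F)$ be a pair with $F\ne F_{\cP}$ and $\sigma(\cP,F)<1$. Then there exist distinct $r,u\in V$ and $T\in\cT_r$ such that $\cQ=\cQ_c(r,T,\{u\},\emptyset)$ satisfies $\sigma(\cQ)\le\sigma(\cP,F)$.
\end{Lemma}

\begin{proof}
Choose an edge $e=ur$ in $F\triangle F_{\cP}$, where $u\in H(\cP)$ and $r\notin H(\cP)$. Since $\exc(\cP)<1\le k$, Theorem \ref{trees} gives a tree $T\in\cT_r$ that fits $\cP$. The code of $\cP$ contains $u$, so $\varphi_c(\cQ)\le\varphi_c(\cP)$. As $u\in H(\cQ)$ and $r\notin H(\cQ)$, the subpartition $\cQ$ is proper and $e\in\delta(H(\cQ))$. One of the pairs $(\cQ,F_{\cQ})$ and $(\cQ,F_{\cQ}\triangle\{e\})$ is odd. Applying \eqref{flip} twice, we obtain
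\[
\sigma(\cQ)\le\varphi_c(\cQ)+|1-2x(e)|\le\varphi_c(\cP)+|1-2x(e)|\le\sigma(\cP,F).\qedhere
\]
\end{proof}

\subsection{$F$-partition inequalities for even $k$}

If $k$ is even, then, by \eqref{O}, the pair $(\cP,F_{\cP})$ is odd if and only if $|H(\cP)\cap O|$ is odd. So the parity condition depends only on the union of $\cP$.

\begin{thm}\label{even}
Let $k$ be even and $x\in P_k(G)$. The $F$-partition inequalities can be separated at $x$ in polynomial time, with $n$ applications of Theorem \ref{pack} and $O(n^2m)$ minimum cut computations.
\end{thm}

\begin{proof}
Compute the list $\cT_r$ for every $r\in V$. The \emph{candidates} are the subpartitions $\cQ_c(r,T,\{u\},\emptyset)$ with $r\in V$, $T\in\cT_r$ and $u\in V-r$. They are proper, and by Lemma \ref{lattice}(c) they are found by $O(n^2m)$ minimum cut computations. Choose a candidate $\cQ$ that minimizes $\sigma(\cQ)$. If $\sigma(\cQ)<1$, return $\cQ$ with its optimal edge set. Otherwise report that no inequality is violated.

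By Claim \ref{slack}, a returned inequality is violated. Conversely, suppose that some inequality is violated, and let $(\cP,F)$ be an odd pair that minimizes $\sigma$. Then $\sigma(\cP,F)<1$. We must find a candidate $\cQ$ with $\sigma(\cQ)\le\sigma(\cP,F)$. By Lemma \ref{flipped}, we may suppose that $F=F_{\cP}$. Then $|H(\cP)\cap O|$ is odd and $\varphi_c(\cP)=\sigma(\cP,F)$.

By Lemma \ref{dilworth}, we can apply Theorem \ref{parity} to $\hat\varphi_c$ on the subsets of $V$, with $U=O$ and $i=1$. We obtain a set $H^*$ such that $|H^*\cap O|$ is odd and $\hat\varphi_c(H^*)\le\varphi_c(\cP)<1$, together with sets $A$ and $B$ of size at most one. Since $|O|$ is even, we have $\emptyset\ne H^*\ne V$. So, if $A$ or $B$ is empty, we may enlarge it to a singleton inside or outside $H^*$, respectively. Thus there are vertices $u$ and $r$ such that $H^*$ is the smallest minimizer of $\hat\varphi_c$ among the sets that contain $u$ but not $r$.

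Let $\cP^*$ be a partition of $H^*$ with $\varphi_c(\cP^*)=\hat\varphi_c(H^*)$. Its excess is less than $1$, so some $T\in\cT_r$ fits $\cP^*$. For the candidate $\cQ=\cQ_c(r,T,\{u\},\emptyset)$, we have
\[
\hat\varphi_c(H^*)\le\hat\varphi_c(H(\cQ))\le\varphi_c(\cQ)\le\varphi_c(\cP^*)=\hat\varphi_c(H^*),
\]
so all these values are equal. Since the code of $\cQ$ is a smallest minimizer, it is contained in the code of $\cP^*$, and so $H(\cQ)\subseteq H^*$. Since $H^*$ is a smallest minimizer, $H^*\subseteq H(\cQ)$. Hence $H(\cQ)=H^*$ and the pair $(\cQ,F_{\cQ})$ is odd. We conclude that $\sigma(\cQ)=\varphi_c(\cQ)\le\varphi_c(\cP)=\sigma(\cP,F)$.
\end{proof}

For $k=2$, Theorem \ref{even} solves the separation problem for the inequalities of Mahjoub \cite{M}.

\subsection{$F$-partition inequalities for arbitrary $k$}\label{anyk}

If $k$ is odd, then the parity of a pair also depends on $|\cP|$. We therefore apply Theorem \ref{parity} to the codes themselves.

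\begin{thm}\label{main}
Let $k$ be a positive integer and $x\in P_k(G)$. The $F$-partition inequalities can be separated at $x$ in polynomial time, with $n$ applications of Theorem \ref{pack} and $O(n^3m)$ minimum cut computations.
\end{thm}

\begin{proof}
We use the algorithm of Theorem \ref{even} with a longer list of candidates. The candidates are now the non-empty subpartitions $\cQ_c(r,T,A,B)$, where $r\in V$, $T\in\cT_r$, and $A$ and $B$ are subsets of $N$ of size at most one such that $\cD_{r,T}[A,B]\ne\emptyset$. Since $|N|<2n$, they are found by $O(n^3m)$ minimum cut computations.

Let $(\cP,F)$ be an odd pair that minimizes $\sigma$, and suppose that $\sigma(\cP,F)<1$. Again we need a candidate $\cQ$ with $\sigma(\cQ)\le\sigma(\cP,F)$, and by Lemma \ref{flipped} we may suppose that $F=F_{\cP}$. Choose $r\in V\setminus H(\cP)$. Since $\exc(\cP)<1\le k$, some $T\in\cT_r$ fits $\cP$.

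Let $U=N\cap O$ if $k$ is even, and $U=N\setminus O$ if $k$ is odd. If $S\in\cD_{r,T}$ is the code of a non-empty subpartition $\cQ$, then Lemma \ref{lattice}(a) and \eqref{O} give
\begin{equation}\label{U}
k|\cQ|-|F_{\cQ}|\ \equiv\ k|S|+|S\cap O|\ \equiv\ |S\cap U|\pmod2 .
\end{equation}
In particular, the code of $\cP$ meets $U$ in an odd number of elements. By Lemma \ref{lattice}(b), we can apply Theorem \ref{parity} to $\varphi_c$ on $\cD_{r,T}$, with this $U$ and $i=1$. We get $A$ and $B$ of size at most one such that $\cQ=\cQ_c(r,T,A,B)$ satisfies $\varphi_c(\cQ)\le\varphi_c(\cP)$ and its code meets $U$ in an odd number of elements. Then $\cQ$ is not empty, so it is a candidate. By \eqref{U}, the pair $(\cQ,F_{\cQ})$ is odd. Hence $\sigma(\cQ)=\varphi_c(\cQ)\le\varphi_c(\cP)=\sigma(\cP,F)$.
\end{proof}

The proofs of Theorems \ref{even} and \ref{main} need only one tree, which must fit one subpartition of excess less than $1$. This subpartition and the root do not depend on the lists $\cT_r$. By \eqref{average}, a tree drawn from $\cT_r$ with the probabilities $\lambda_j/k$ fits it with probability greater than $1-1/k$. So for $k\ge2$, drawing one tree for each root removes the factor $m$ from both bounds on the number of minimum cut computations, and the answer is correct with probability greater than $1-1/k$.

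\subsection{Partition inequalities}

If $k$ is even, then \eqref{Part} follows from \eqref{cut}. For odd $k$ we have the following result, which needs no upper bound on $x$.

\begin{thm}\label{part}
Let $k$ be odd, and let $x$ be a non-negative vector on $E$ that satisfies \eqref{cut}. The partition inequalities can be separated at $x$ in polynomial time, with one application of Theorem \ref{pack} and $O(n^3m)$ minimum cut computations.
\end{thm}

\begin{proof}
Fix $r\in V$ and take $c=x$. Removing the member that contains $r$ is a bijection from the partitions of $V$ with at least two members onto the non-empty subpartitions $\cP$ of $V-r$. It does not change the edge set $\delta(\cdot)$, and
\[
2x(\delta(\cP))-k(|\cP|+1)=\exc(\cP)+x\bigl(\delta(H(\cP))\bigr)-k=\varphi_x(\cP)-k.
\]
By \eqref{cut}, this quantity is at least $\exc(\cP)\ge0$. So the inequality corresponding to $\cP$ is violated if and only if $|\cP|$ is even and $\varphi_x(\cP)<k+1$. In this case its violation is $(k+1-\varphi_x(\cP))/2$, and $\exc(\cP)<1$.

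Compute $\cQ_x(r,T,A\cup\{u\},B)$, whenever it is defined, for all $T\in\cT_r$, $u\in V-r$ and $A,B\subseteq N$ of size at most one. These $O(n^3m)$ subpartitions are non-empty. Among those with an even number of members, choose one that minimizes $\varphi_x$. Return its inequality if it is violated. If it is not, or if there is no such subpartition, report that no inequality is violated.

Suppose that $\cP$ corresponds to a violated inequality of maximum violation. Choose $u\in H(\cP)$ and, by Theorem \ref{trees}, a tree $T\in\cT_r$ that fits $\cP$. Apply Theorem \ref{parity} to $\varphi_x$ on the ring family $\cD_{r,T}[\{u\},\emptyset]$, with $U=N$ and $i=0$. By Lemma \ref{lattice}(a), the code of $\cP$ is feasible. So one of the computed subpartitions $\cQ$ has an even number of members and satisfies $\varphi_x(\cQ)\le\varphi_x(\cP)$.
\end{proof}

By the equivalence of separation and optimization \cite{GLS}, Theorems \ref{main} and \ref{part} have the following consequence, in which $k$ is part of the input.

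\begin{cor}\label{opt}
A linear function can be minimized in polynomial time over the points of $P_k(G)$ that satisfy all $F$-partition inequalities and all partition inequalities.
\end{cor}

\subsection{Inequalities for $k$-vertex-connected spanning subgraphs}

Suppose that $n>k$. A spanning subgraph of $G$ is $k$-vertex-connected if and only if, for every $Z\subseteq V$ with $|Z|<k$, it is $(k-|Z|)$-edge-connected after the deletion of $Z$. The corresponding relaxation $\bm{P^{\,\mathrm{v}}_k(G)}$ consists of the vectors $x\in[0,1]^E$ whose restriction to $G-Z$ belongs to $P_{k-|Z|}(G-Z)$ for every such $Z$.

The \emph{$F$-node-partition} and \emph{node-partition inequalities}, see \cite{MDMT}, are the inequalities \eqref{Fpart} and \eqref{Part} for the graphs $G-Z$, with $k-|Z|$ in place of $k$. When $|Z|=k-1$, the right hand side of the node-partition inequality is strengthened to $|\cP|-1$.

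\begin{thm}\label{node}
For every fixed $k$, the $F$-node-partition inequalities and the node-partition inequalities can each be separated in polynomial time at every $x\in P^{\,\mathrm{v}}_k(G)$.
\end{thm}

\begin{proof}
There are $O(n^{k-1})$ choices of $Z$. For each of them, apply Theorem \ref{main} to $G-Z$ and $k-|Z|$ to handle the first class. For the second class, there is nothing to do if $k-|Z|$ is even, and Theorem \ref{part} applies if $k-|Z|$ is odd and at least $3$. If $k-|Z|=1$, use the polynomial algorithm of Cunningham \cite{C}, which minimizes $x(\delta(\cP))-|\cP|$ over the partitions of the vertex set of a graph. In each class, keep an inequality of maximum violation.
\end{proof}

\subsection{Steiner $F$-partition inequalities}

Theorem \ref{trees} uses \eqref{cut} for every vertex set. We finally show that separation becomes hard when only some vertices have to be connected. Let $k=2$, and let $R\subseteq V$ be a set of terminals. A set \emph{splits} $R$ if it contains some but not all terminals. The inequality \eqref{Fpart} is a \emph{Steiner $F$-partition inequality} if every member of $\cP$ splits $R$; compare \cite{MP}. For partition inequalities with general connectivity types, NP-hardness was shown by Gr\"otschel, Monma and Stoer \cite{GMS92}.

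\begin{thm}\label{steiner}
It is NP-complete to decide whether a vector $x\in[0,1]^E$ violates a Steiner $F$-partition inequality. This holds even if $|R|=4$ and $x(\delta(X))\ge2$ for every set $X$ that splits $R$.
\end{thm}

\begin{proof}
Membership in NP is clear. We reduce from the three-terminal cut problem, which is NP-complete \cite{DJPSY}. Given a connected graph $G'=(V',E')$, distinct vertices $t_1,t_2,t_3$ and an integer $0\le K\le|E'|$, it asks whether $t_1,t_2,t_3$ can be pairwise disconnected by deleting at most $K$ edges. Put
\[
\eta=\frac{1}{6(|E'|+1)}\qquad\text{and}\qquad\tau=\frac{2-(K+1)\eta}{3},
\]
so that $\frac{11}{18}\le\tau<\frac23$. Give each edge of $E'$ the value $\eta$. Add a new vertex $t_0$, three \emph{spokes} $t_0t_1,t_0t_2,t_0t_3$ of value $1$, and three new \emph{triangle edges} $t_1t_2,t_2t_3,t_3t_1$ of value $\tau$. This defines $G$ and $x$. Let $R=\{t_0,t_1,t_2,t_3\}$.

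Let $X$ split $R$. If $R\cap X$ or $R\setminus X$ is $\{t_i\}$ for some $i\ge1$, then $x(\delta(X))\ge1+2\tau>2$. In all other cases $x(\delta(X))\ge3$. So $x$ has the required property.

Suppose that $G'$ has a three-terminal cut with at most $K$ edges. Then $V'$ has a partition $\cP$ into three sets, one for each of $t_1,t_2,t_3$, with at most $K$ edges of $E'$ between them. Let $F$ be the set of spokes. Then $x(\delta(\cP)\setminus F)\le3\tau+K\eta<2$, while the right hand side of \eqref{Fpart} is $2$.

Conversely, suppose that the Steiner $F$-partition inequality of $(\cP,F)$ is violated, and let $H=H(\cP)$. By Claim \ref{slack}, $|F|$ is odd and $\sigma(\cP,F)<1$. So every member of $\cP$ meets $R$ in $\{t_i\}$ or $R\setminus\{t_i\}$ for some $i\ge1$, and $\exc(\cP)\ge2\tau-1\ge\frac29$. An edge of $E'\cap F$ would add $1-\eta\ge\frac56$ to this in \eqref{sigma}, so $E'\cap F=\emptyset$. If $H$ missed one of $t_1,t_2,t_3$, then $\delta(H)$ would contain two triangle edges, and we would have $\sigma(\cP,F)\ge(2\tau-1)+2(1-\tau)=1$. Hence $t_1,t_2,t_3\in H$, and $F$ is a non-empty set of spokes. It follows that $t_0\notin H$, so $\cP$ has three members, one for each of $t_1,t_2,t_3$. A spoke outside $F$ would add $1$ to \eqref{sigma}, so $F$ contains all three spokes. The violation now reads $3\tau+\eta\,|\delta(\cP)\cap E'|<2$. Thus $\delta(\cP)\cap E'$ is a three-terminal cut with at most $K$ edges.
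\end{proof}

In this construction, every violated inequality has $t_0\notin H(\cP)$. So Theorem \ref{steiner} remains true if the class $V\setminus H(\cP)$ is also required to contain a terminal.

\medskip
Our results do not cover the inequalities of Theorem \ref{node} when $k$ is part of the input, nor the variants of \eqref{Fpart} for mixed positive connectivity types, such as $1$ and $2$.

\end{document}
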